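# A short proof of Monclair's theorem on isometries of Lorentz surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monclair proved that if the isometry group of a spatially compact Lorentz surface acts non-properly, then it embeds in a finite cover of $\mathrm{PSL}(2,\mathbb R)$, compatibly with its actions on null geodesics. We give a short proof in which the dynamical analysis is replaced by one comparison of areas of rectangles. The proof uses no exponential map, curvature or Lie theory, so it also allows a merely continuous conformal factor.

## 1. Introduction

Let $M$ be a connected, oriented and time-oriented Lorentz surface. We assume that $M$ is *spatially compact*, that is, it has a compact Cauchy curve. Let $G$ be the group of $C^1$ isometries preserving both orientations, with the compact-open topology.

The null geodesics form two foliations, and each leaf space is a circle. The conformal maps preserving both orientations act on these circles by representations $\rho_1,\rho_2$. Write $\mathrm{PSL}_k$ for the group of all lifts of elements of $\mathrm{PSL}(2,\mathbb R)$ to the $k$-fold cover of $\mathbb{RP}^1$.

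A *semi-conjugacy* between actions $\sigma,\sigma'$ on $\mathbb R/\mathbb Z$ is a nondecreasing map $\mathbb R\to\mathbb R$ that commutes with $t\mapsto t+1$ and, for each $\gamma$, intertwines a lift of $\sigma(\gamma)$ with a lift of $\sigma'(\gamma)$. This defines an equivalence relation [BFH, Theorem 1.4]. Monclair also asks for the induced circle map to be non-constant. This matters only when there is a global fixed point, and is treated in §6.2.

**Theorem.** *Let the metric of $M$ be a positive continuous multiple of a $C^2$ metric. Suppose that $G$ acts non-properly or, more generally, that any two distinct null geodesics meet in finitely many points. Then:*

**(a)** *$\rho_1$ and $\rho_2$ are semi-conjugate, and their restrictions to $G$ are faithful.*

**(b)** *There are $k\ge1$ and a faithful representation $\rho:G\to\mathrm{PSL}_k$ semi-conjugate to both restrictions.*

**(c)** *If the conformal boundary is acausal, "semi-conjugate" can be replaced by "topologically conjugate" in (a) and (b).*

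### Previous work

For $C^2$ metrics and non-proper actions, (a) and (b) are Monclair's main theorem [M1, Theorem 1.2], and (c) is [M1, Theorem 1.4]. His is the only full proof I know of. It first reduces to surfaces that embed in the flat torus. It then introduces "$(h,k)$-convergence groups" and verifies their defining property by a five-case analysis of geodesics under diverging isometries. Groups with a finite orbit are treated using closed subgroups of the affine group, curvature and developing maps.

In [M2], Monclair obtains a semi-conjugacy for continuous metrics when $M$ is the complement of one monotone curve in the torus, without asserting that $\rho$ is faithful. The general continuous case is raised in [M1, §1.4.1].

### What is new

* Lemma 3 uses only invariance of area to show that every degenerate limit of the action is a staircase function. The deck transformation must permute the steps, and this produces the integer $k$. The reduction to the torus, the $(h,k)$-convergence groups and the five-case analysis all disappear.
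* Groups with a finite orbit are handled by one elementary rigidity lemma.
* The theorem now holds for continuous conformal factors, for every $k$ and with $\rho$ faithful.

Null coordinates, the boundary maps and their composition, collapsing to a minimal action, and affine parameters on null lines are ideas from [M1, M2]. We prove what we need about them and use no lemma of those papers. Deriving the convergence property from an invariant measure on pairs goes back to Navas [N, Proposition 1.1]. He assumes that lines have measure zero and that rectangles touching the diagonal have infinite measure. Neither is available here, and Lemma 3 needs neither.

### Results quoted

The proof quotes three published results, all of which [M1] also uses.

**(Q1)** [BS] $M$ contains a smooth spacelike Cauchy circle $\Sigma$, and $M\cong\Sigma\times\mathbb R$.

**(Q2)** [Gh, §5] An orientation-preserving circle action without finite orbits admits a continuous semi-conjugacy to a minimal action, that is, one with all orbits dense.

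**(Q3)** *The convergence group theorem* [T, H, Ga, CJ]. Let $\Gamma\subset\mathrm{Homeo}_+(S^1)$. Suppose every sequence in $\Gamma$ has a subsequence $\gamma_n$ that either converges uniformly to a homeomorphism, or satisfies $\gamma_n\to b$ off $a$ and $\gamma_n^{-1}\to a$ off $b$, locally uniformly, for some $a,b\in S^1$. Then $\Gamma$ is topologically conjugate into $\mathrm{PSL}(2,\mathbb R)$.

Sections 2–5 prove (a) and (b). Section 6 contains complements, including (c).

## 2. Null coordinates and part (a)

Parametrize $\Sigma$ by $\mathbb R/\mathbb Z$ and lift it to a Cauchy line $\mathbb R\subset\widetilde M$. The two null geodesics through a point of $\widetilde M$ each cross this line once, at parameters $x$ and $y$. The map $(x,y)$ is a local diffeomorphism. It is injective, because $y$ is strictly monotone along each connected curve $x=\text{const}$.

Thus $\widetilde M$ is an open set $U\subset\mathbb R^2$ that contains the diagonal and meets every horizontal or vertical line in an interval. We call these intervals *null lines*. The deck group is generated by $T(x,y)=(x+1,y+1)$, and the metric is $\omega\,dx\,dy$ with $\omega$ positive and continuous. Write
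$$U=\{h_-(x)<y<h_+(x)\},\qquad h_-(x)<x<h_+(x),\qquad h_\pm(x+1)=h_\pm(x)+1 .$$

The maps $h_\pm$ are nondecreasing. Indeed, if $x<x'$ and $y=h_+(x')<h_+(x)$, then $U$ contains $(x,y)$ and $(y,y)$, hence $(x',y)$, which is absurd. The same argument applies to $h_-$. So each of $h_\pm$ is finite everywhere or nowhere.

The null geodesics of $M$ with parameters $x$ and $y$ meet at the images of the points $(x,y+j)\in U$, $j\in\mathbb Z$. The second hypothesis of the theorem therefore says that $h_\pm$ are finite. In that case, an acausal boundary means that $h_\pm$ are homeomorphisms.

A conformal map preserving both orientations lifts to a map $\gamma(x,y)=(\alpha(x),\beta(y))$, where $\alpha,\beta$ are increasing diffeomorphisms commuting with $t\mapsto t+1$. The representations $\rho_1,\rho_2$ are $\alpha,\beta$ modulo $1$. Invariance of $U$ gives
$$h_\pm\circ\alpha=\beta\circ h_\pm. \tag{1}$$
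Let $\widetilde G$ be the group of lifts of elements of $G$. Then $T$ is central, $G=\widetilde G/\langle T\rangle$, and the isometry condition is
$$\omega(\alpha(x),\beta(y))\,\alpha'(x)\,\beta'(y)=\omega(x,y). \tag{2}$$

So $\widetilde G$ preserves the area $\omega\,dx\,dy$. Give vertical null lines the *affine parameter* $\int\omega\,dy$, and horizontal ones $\int\omega\,dx$. By (2), $\gamma$ maps null lines to null lines affinely. The slope is $1/\alpha'(x)$ on the vertical line at $x$ and $1/\beta'(y)$ on the horizontal line at $y$.

**Lemma 1.** *Let $\gamma_n\in\widetilde G$. If $\gamma_nz\to z$ and $D\gamma_n(z)\to\mathrm{Id}$ for one $z\in U$, then this holds for all $z\in U$. In particular, an element of $\widetilde G$ fixing two points of a null line is the identity.*

*Proof.* Suppose the property holds at $(x,y)$, and let $(x,y')\in U$. Then
$$\int_{\beta_n(y)}^{\beta_n(y')}\omega(\alpha_n(x),t)\,dt=\frac1{\alpha_n'(x)}\int_y^{y'}\omega(x,t)\,dt\longrightarrow\int_y^{y'}\omega(x,t)\,dt .$$
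Since $\omega$ is positive and continuous, $\beta_n(y')\to y'$. Then (2) gives $\beta_n'(y')\to1$. So the property spreads along vertical lines, likewise along horizontal lines, and hence over $U$.

An element fixing two points of a null line has slope $1$ on it. By (2), its differential at these points is the identity. Apply the first statement to the constant sequence. ∎

**Lemma 2.** *If $G$ acts non-properly, then $h_\pm$ are finite.*

*Proof.* Suppose $h_+=\infty$, so that $U\supset\{y\ge x\}$. (If $h_-=-\infty$, exchange $x$ and $y$.) Take a sequence in $G$ whose terms each move some point of a fixed compact set into that set. It has lifts satisfying $|\alpha_n-\mathrm{id}|\le C$ and $|\beta_n-\mathrm{id}|\le C$ for some $C$. Put $N=2C+1$. For $x\in[0,1]$, (2) gives
$$\alpha_n'(x)=\int_N^{N+1}\omega(x,t)\,dt\Big/\int_{\beta_n(N)}^{\beta_n(N)+1}\omega(\alpha_n(x),t)\,dt .$$
All these segments lie in one compact subset of $\{y\ge x\}$, so $\alpha_n'$ is bounded away from $0$ and $\infty$. Along a subsequence, $\alpha_n$ converges uniformly and $\beta_n(N)$ converges. The formula then shows that $\alpha_n$ converges in $C^1$ to a diffeomorphism.

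The same holds for $\beta_n$, using horizontal segments over $[-N-1,-N]$. The limit preserves $U$ and satisfies (2), so it lies in $\widetilde G$. Hence $G$ acts properly. ∎

From now on $h_\pm$ are finite, so all null lines are bounded in $\mathbb R^2$.

**Proof of (a).** By (1), $h_+$ is a semi-conjugacy from $\rho_1$ to $\rho_2$. An element of $G\cap\ker\rho_1$ has a lift with $\alpha=\mathrm{id}$. Then $\beta$ fixes $h_+(0)$, so the lift fixes the horizontal null line at that height pointwise. It is trivial by Lemma 1. Exchanging $x$ and $y$ treats $\rho_2$. ∎

## 3. The staircase lemma

Call a nondecreasing map $f:\mathbb R\to\mathbb R$ a *staircase* if, for some $a,b$, it equals $b+j$ on $(a+j,a+j+1)$ for all $j\in\mathbb Z$. Let
$$S=\{(s,t):s<t<s+1\}.$$

**Lemma 3.** *Let $m$ be a Borel measure on $S$ that is finite on compact sets and positive on nonempty open sets. Let $\gamma_n$ be increasing homeomorphisms of $\mathbb R$ that commute with $t\mapsto t+1$ and whose diagonal actions preserve $m$. If $\gamma_n(0)$ is bounded, then a subsequence converges pointwise to a homeomorphism or to a staircase.*

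*Proof.* By Helly's selection theorem, we may assume that $\gamma_n\to f$ pointwise. The limit is nondecreasing and commutes with $t\mapsto t+1$.

Suppose that some level set $f^{-1}(b)$ has nonempty interior $(a,c)$. Then $c\le a+1$, and equality means that $f$ is a staircase. Assume $c<a+1$. Choose nondegenerate compact intervals $J\subset(c,a+1)$ and $I_1,I_2\subset(a,c)$, with $I_1,I_2$ disjoint. Then $I_i\times J\subset S$.

On $J$ we have $b<f<b+1$. So, for large $n$, the intervals $\gamma_nJ$ lie in a fixed compact interval $J'\subset(b,b+1)$. The intervals $\gamma_nI_1$ and $\gamma_nI_2$ shrink to $b$, and at most one of them contains $b$. By invariance of $m$, for all small $\varepsilon>0$,
$$0<\min_i m(I_i\times J)\le m\big(\{s:0<|s-b|<\varepsilon\}\times J'\big).$$
The sets on the right have finite measure and decrease to the empty set as $\varepsilon\to0$. This is a contradiction.

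So $f$ is injective or a staircase. If $f$ has a jump, a subsequential limit of $\gamma_n^{-1}$ is constant on an interval. That limit is then a staircase, and hence so is $f$. In the remaining case, $f$ is a homeomorphism. ∎

## 4. Proof of (b) when $\rho_2(G)$ has no finite orbit

**Straightening $U$.** Lifting (Q2) gives a minimal action of $\widetilde G$ on a line $Y$, with $T>\mathrm{id}$, and an equivariant continuous nondecreasing surjection $\pi$ from the $y$-line to $Y$.

Any equivariant nondecreasing map from a line to $Y$ has dense image, so it is continuous and onto. If its source is also $Y$, it is a homeomorphism. Indeed, the set where it is locally constant is open, invariant and not all of $Y$, hence empty.

Put $p=\pi\circ h_-$ and $q=\pi\circ h_+$. By the preceding remarks, these maps are continuous and onto, and
$$s\mapsto q(\min p^{-1}(s)),\qquad s\mapsto q(\max p^{-1}(s))$$
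are homeomorphisms of $Y$. They agree off a countable set, so they are the same map $\theta$. Thus $q=\theta\circ p$, and $\theta$ commutes with $\widetilde G$.

Since $p\le q$, we have $\theta\ge\mathrm{id}$. If $\theta=\mathrm{id}$, then $\pi$ would be constant on the neighbourhood $(h_-(x),h_+(x))$ of every $x$, which is absurd. By minimality, $\theta$ therefore has no fixed point. Choose a coordinate on $Y$ in which $\theta(s)=s+1$.

The map $\Pi(x,y)=(p(x),\pi(y))$ from $\mathbb R^2$ to $Y^2$ is continuous, proper, surjective and equivariant. Also $\Pi^{-1}(S)\subset U$, because $\pi h_-(x)<\pi(y)<\pi h_+(x)$ forces $h_-(x)<y<h_+(x)$. Hence
$$m(B)=\iint_{\Pi^{-1}(B)}\omega\,dx\,dy$$
is a $\widetilde G$-invariant measure on $S$, finite on compact sets and positive on nonempty open sets. Lemma 3 now applies to every sequence in $\widetilde G$, after multiplying its terms by suitable powers of $T$.

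**Finding $k$.** If no staircase occurs as a limit, then (Q3) applies to the action on the circle $Y/T$. We take $k=1$.

Suppose a staircase $f$ occurs. It commutes with $T$, so $T$ preserves its set of jumps $a+\mathbb Z$. Thus $T(a)=a+k$ for some integer $k\ge1$. The set where $T=\theta^k$ is closed, invariant and nonempty, so $T=\theta^k$ everywhere.

On the circle $Y/\theta$, a staircase is constant off one point. By monotonicity, the two alternatives of Lemma 3 give the two alternatives of (Q3). So the action on $Y/\theta$ is conjugate into $\mathrm{PSL}(2,\mathbb R)$, and $Y/T$ is its $k$-fold cover.

In both cases, the action of $G$ on $Y/T$ is conjugate to a representation $\rho:G\to\mathrm{PSL}_k$. The maps $p$ and $\pi$ give the required semi-conjugacies.

**Faithfulness.** An element of $\ker\rho$ has a lift acting trivially on $Y$. This lift fixes $(\min p^{-1}(s),\min\pi^{-1}(t))\in U$ for every $(s,t)\in S$. It is trivial by Lemma 1. ∎

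## 5. Proof of (b) when $\rho_2(G)$ has a finite orbit

Lift an orbit of size $n$ to an increasing sequence $(y_i)_{i\in\mathbb Z}$. The group $\widetilde G$ shifts the indices. Let $H$ be the subgroup with shift $0$, and let $r$ be an element with shift $1$. Then
$$\widetilde G=H\rtimes\langle r\rangle,\qquad T=\eta_0r^n\ \text{ for some }\eta_0\in H .$$
The horizontal null line $\ell$ at height $y_0$ is $H$-invariant. By Lemma 1, $H$ acts faithfully, by increasing affine maps, on every null line it preserves.

### 5.1. $H$ is abelian

On $\ell$, the group $H$ consists either of translations or of dilations with a common centre. The translation length, or the logarithm of the ratio, is an injective homomorphism $\psi:H\to\mathbb R$.

If $\psi(\eta_j)\to0$, then (2) and Lemma 1 give $\eta_j\to\mathrm{id}$ pointwise on $U$, and so $\psi(r\eta_jr^{-1})\to0$. A continuous homomorphism from a subgroup of $\mathbb R$ to $\mathbb R$ is linear. Hence $\psi(r\eta r^{-1})=\epsilon\,\psi(\eta)$ for a constant $\epsilon$, which we take to be $1$ if $H$ is trivial.

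Since $r^n$ centralizes $H$, we have $\epsilon^n=1$. If $\epsilon=1$, put $k=n$. If $\epsilon=-1$, put $k=n/2$. In the latter case $\eta_0=1$, because $\eta_0$ commutes with $r$.

Identify the $k$-fold cover of $\mathbb{RP}^1$ with $\mathbb R/\mathbb Z$ through $t\mapsto\tan(k\pi t)$. Then $\mathrm{PSL}_k$ contains the rotations $R_c$ and the flow $D_u$ lifting $z\mapsto e^uz$. This flow fixes the multiples of $1/(2k)$, and $R_{1/(2k)}$ conjugates $D_u$ to $D_{-u}$. Therefore
$$\rho(\eta r^j)=D_{\psi(\eta)-j\psi(\eta_0)/n}\,R_{j/n}$$
is a homomorphism $\widetilde G\to\mathrm{PSL}_k$ with $\rho(T)=1$.

If $\rho(\eta r^j)=1$, evaluating at $0$ gives $n\mid j$. Modulo $T$ we may then take $j=0$, and injectivity of $\psi$ gives $\eta=1$. So $\rho$ is faithful on $G$. The map sending $[y_i,y_{i+1})$ to $i/n$ is a semi-conjugacy from $\rho_2$ to $\rho$. Composing it with $h_+$ treats $\rho_1$.

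### 5.2. $H$ is not abelian

Let $A=[H,H]$, and choose $d\in H$ acting on $\ell$ with slope different from $1$. On every $H$-invariant null line, $A$ acts as a nontrivial translation group, so the affine parameter ranges over all of $\mathbb R$. The element $d$ normalizes $A$ without centralizing it. So on each such line $d$ has exactly one fixed point, and $A$ is a dense group of translations.

Let $F_1,F_2\subset\mathbb R$ be the fixed sets of $H$ on the $x$-line and the $y$-line. They are closed, periodic and nonempty, since $H$ fixes the height and the ends of $\ell$.

For $x\in F_1$, the interval $(h_-(x),h_+(x))$ has its ends in $F_2$ and contains no point of $F_2$. It is therefore the component of $\mathbb R\setminus F_2$ containing $x$. No other point of $F_1$ lies in this component, or $d$ would fix two points of a horizontal null line. The same holds with $F_1$ and $F_2$ exchanged. So these sets are discrete and alternate:
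$$F_1=\{a_i\},\qquad F_2=\{b_i\},\qquad a_i<b_i<a_{i+1}.$$
Give $I_i=(a_i,a_{i+1})$ the affine parameter of the horizontal null line at $b_i$. Give $J_i=(b_{i-1},b_i)$ that of the vertical null line at $a_i$.

Let $u$ be the fixed point of $d$ in $I_i$. The vertical null line at $u$ contains the fixed point $(u,b_i)$, hence no other fixed point of $d$. Since $d$ has fixed points in $J_i$ and $J_{i+1}$, it follows that
$$h_-(u)\in J_i,\qquad h_+(u)\in J_{i+1}.$$
By (1), in affine parameters centred at $u$ and $h_\pm(u)$, the map $h_\pm$ is additive and injective on the dense orbit $Au$. Being monotone, it is linear on $I_i$. Thus $h_-:I_i\to J_i$ and $h_+:I_i\to J_{i+1}$ are affine bijections.

Consequently $h_\pm$ are homeomorphisms. The map $\theta=h_-^{-1}h_+$ commutes with $\widetilde G$ and maps $I_i$ affinely onto $I_{i+1}$. Use it to transport the affine parameter of $I_0$ to every $I_i$. This identifies the $x$-line with the universal cover of $\mathbb{RP}^1$, with deck transformation $\theta$ and with the $a_i$ lying over $\infty$.

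Since $H$ is normal, $\widetilde G$ permutes the horizontal null lines at the $b_i$, and so permutes the $I_i$ affinely. Hence it acts by lifts of affine maps. The affine map of $T$ commutes with those of $A$ and $d$, so it is trivial, and $T=\theta^k$ for some $k\ge1$. Thus $\rho_1$ and $\rho_2$ are conjugate to a representation in $\mathrm{PSL}_k$, which is faithful by (a). ∎

This completes the proof of (a) and (b).

## 6. Complements

### 6.1. Proof of (c)

Assume that $h_\pm$ are homeomorphisms, so that $\rho_1$ and $\rho_2$ are conjugate by (1). Use the measure of §4 with $Y$ the $y$-line, $\pi=\mathrm{id}$, $p=h_-$ and $\theta=h_+h_-^{-1}$. If no staircase occurs, (Q3) applies directly to $\rho_2$.

Otherwise, as in §4, $T=\theta^k$ at the jumps of every staircase limit. The integer $k$ is the same for all of them, since it is the translation number of $T$. The closed set $P=\{T=\theta^k\}$ is invariant under $\widetilde G$ and $\theta$. It also contains the values $b+j$ of each staircase limit, because the limit commutes with $T$.

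It suffices to find a homeomorphism $\theta'$ commuting with $\widetilde G$, equal to $\theta$ on $P$, and satisfying $\theta'^k=T$. Then (Q3) applies on $Y/\theta'$, whose $k$-fold cover is $Y/T$. The idea of correcting $\theta$ on gaps comes from [M1, §8]; compare also [BF, Theorem 3.8].

Let $I$ be a component of $Y\setminus P$ with left end $a$, and put $I_j=\theta^jI$. The stabilizer $\Gamma\subset\widetilde G$ of $\bigcup_jI_j$ shifts the indices by a subgroup $e\mathbb Z$ containing $k$, where $e\ge1$. Let $K$ be the kernel of this shift, and let $r\in\Gamma$ have shift $e$.

The group $K$ preserves the vertical null line with range $(a,\theta a)\supset I$, so it acts faithfully and affinely on $I$. It acts freely there, because applying $T^{-1}\theta^k$ to one fixed point would give a second. Hence $K$ acts by translations in some increasing coordinate $I\cong\mathbb R$. Indeed, $I$ is affinely a line, a half-line (take logarithms), or a bounded interval (then $K$ is trivial).

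Since $\theta^{-e}r$ is increasing on $I$, conjugation by $r$ preserves the order of $K$. This automorphism has finite order, as $r^{k/e}\in TK$, so it is trivial. Thus $\Gamma=K\times\langle r\rangle$, and translation length extends to a homomorphism $\psi:\Gamma\to\mathbb R$ with $\psi(T)=0$.

Transport the coordinate to $I_0,\dots,I_{e-1}$ by $\theta$. Extend it to an identification $\bigcup_jI_j\cong\mathbb R\times\mathbb Z$ by requiring $r(t,j)=(t+\psi(r),j+e)$. Now $\Gamma$ acts by translations, and $T(t,j)=(t,j+k)$. Set $\theta'(t,j)=(t,j+1)$.

Do this for one family $(I_j)$ in each $\widetilde G$-orbit, extend equivariantly, and set $\theta'=\theta$ on $P$. The result is an increasing bijection with the required properties. ∎

### 6.2. Non-constant circle maps

Under Monclair's hypotheses, namely a $C^2$ metric and a non-proper action, the semi-conjugacies between our three actions of $G$ can be taken non-constant modulo $1$. (On the full conformal group, we use a boundary map, as he does.)

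The value of a constant semi-conjugacy is a global fixed point, and §5.2 produces homeomorphisms. So only §5.1 with $n=1$ needs attention. The isometry group of a $C^2$ metric acts properly on frames [K, Chapter I]. Hence $\psi(H)$ is closed, and $G\cong H$ is $\mathbb Z$ or $\mathbb R$.

On each component of the complement of its fixed set, each action is then conjugate to translation by $\psi$ or by $-\psi$. Two components with the same sign are related by an increasing equivariant homeomorphism. Sending the complementary arc to an endpoint extends this map to a non-constant semi-conjugacy. Both signs occur for $\rho$, so it remains to show that $\rho_1$ and $\rho_2$ share a sign.

If they do not, then after replacing $\psi$ by $-\psi$ if necessary, we have $\alpha\ge\mathrm{id}$ and $\beta\le\mathrm{id}$ whenever $\psi>0$. At a fixed point in $U$ the differential would be the identity, so by Lemma 1 there is none. As $\psi\to+\infty$, every orbit therefore moves right and down to a point of the lower boundary of $U$. The lower right quadrant of such a point misses $U$. By monotonicity, orbits thus leave compact sets locally uniformly. The same holds as $\psi\to-\infty$, so the action is proper, a contradiction.
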